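\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal{D}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\eps}{\epsilon}

\title{Block-transitive point-primitive $2$-$(v,k,1)$ designs\\ on exceptional groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that an almost simple group $G$ acts block-transitively and point-primitively on a non-trivial $2$-$(v,k,1)$ design $\D$. We prove that if the socle of $G$ is an exceptional group of Lie type, then this socle is a Ree group ${}^2G_2(q)$ and $\D$ is the Ree unital. There is no restriction on the block size, the rank, the field or the outer automorphisms in $G$.
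\end{abstract}

\section{Introduction}

A $t$-$(v,k,1)$ design $\D$ consists of $v$ \emph{points} and a family of $k$-sets of points, the \emph{blocks}, which covers every $t$-set exactly once. It is \emph{non-trivial} when $t<k<v$. For $G\leq\mathrm{Aut}(\D)$, the design is \emph{$G$-block-transitive} if the blocks form one $G$-orbit, and \emph{$G$-flag-transitive} if the incident point-block pairs do.

Among the classification problems for block-transitive $t$-$(v,k,1)$ designs, the case $t=2$ of linear spaces gives the least information about the group. The flag-transitive linear spaces were classified, apart from the one-dimensional affine case, in the project announced in~\cite{BDDKLS}. Camina~\cite{Cam} showed that a block-transitive point-primitive group is affine or almost simple; see also~\cite{CP}. The almost simple case has been settled for sporadic socles~\cite{CSp}, alternating socles~\cite{CNP} and classical socles of large dimension~\cite{CGZ}. For exceptional socles there is a complete answer for ${}^2G_2(q)$~\cite{LLG}, and there are partial results for the other families of small rank~\cite{L01,L03,LDG,LLM,Z05}. For $F_4(q)$, $E_6(q)$, ${}^2E_6(q)$, $E_7(q)$ and $E_8(q)$, the results known to us require $k$ to be small, absolutely or in terms of $q$; see for instance~\cite{HL}.

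Lan, Liu and Yin~\cite{LLY} studied exceptional socles for $t=3$. There $G$ is automatically point-primitive, and counting triples gives $|G_\alpha|^3>|G|$, which leaves a short list of point stabilizers. For $t=2$ the corresponding count gives no such bound, since the number of blocks may be close to the number of points. In this paper we solve the point-primitive problem for $t=2$ and all exceptional socles. We regard $G_2(2)'$ and ${}^2G_2(3)'$ as classical groups, and ${}^2F_4(2)'$ as exceptional.

One family of examples is known. The group ${}^2G_2(q)$ is $2$-transitive on $q^3+1$ points, and the fixed point sets of its involutions are the blocks of a $2$-$(q^3+1,q+1,1)$ design, the \emph{Ree unital}.

\begin{theorem}\label{th:main}
Let $T$ be a simple exceptional group of Lie type and let $T\leq G\leq\mathrm{Aut}(T)$. If $G$ is a block-transitive and point-primitive group of automorphisms of a non-trivial $2$-$(v,k,1)$ design $\D$, then $T={}^2G_2(q)$ and $\D$ is the Ree unital of order $q$.
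\end{theorem}

By Delandtsheer and Doyen~\cite{DD}, point-primitivity is automatic when $v>(\binom k2-1)^2$. We do not treat imprimitive groups below this bound.

The missing bound on $|G_\alpha|$ is supplied by counting fixed blocks. Lemma~\ref{lm:key} says that if a non-identity element with $N$ conjugates fixes a block, and there are $\beta v$ blocks, then
\[
v<\max\{2N^2/\beta,\ 400\beta N\}.
\]
Applied to root elements and involutions, this estimate and its sharper form~\eqref{eq:key} eliminate most maximal subgroups when the Lie rank is at least $4$. For torus normalizers in small rank we argue in the opposite direction: an involution fixes many blocks, so a large proportion of a block stabilizer consists of involutions. We also use several known ideas. Fixed point bounds and Sylow normalizers are used as in~\cite{CSi,CNP}, the passage from $G$ to $T$ follows~\cite{Gill,CGZ}, and the use of the list of large subgroups follows~\cite{LLY}.

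\section{Preliminaries}

Group names follow the Atlas. The sign $\eps=\pm$ distinguishes untwisted and twisted groups, so that $\SL_3^-=\SU_3$ and $E_6^-={}^2E_6$. For a prime $t$, we write $a_t$ and $a_{t'}$ for the $t$-part and the $t'$-part of an integer $a$. A permutation group is \emph{generously transitive} if any two points are interchanged by one of its elements.

In this section $\D$ is a non-trivial $G$-block-transitive $2$-$(v,k,1)$ design with $b$ blocks and $r$ blocks on each point, $\alpha$ is a point and $B$ is a block. Put $\beta=b/v=r/k$. Then $\beta\geq1$, with equality only for projective planes, and
\begin{equation}\label{eq:par}
v-1=\beta k(k-1),\qquad v<\beta k^2=r^2/\beta,\qquad b>r^2(k-1)/k .
\end{equation}

\begin{lemma}\label{lm:flag}
If some involution of $G$ fixes no point, or if $G$ is generously transitive, then $G$ is flag-transitive.
\end{lemma}

\begin{proof}
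In the first case, which is from~\cite{CNP}, the blocks fixed by the involution partition the points. So $k\mid v$, and the Camina--Gagen theorem~\cite{CG} applies. In the second case, an element interchanging two points of $B$ fixes $B$.
\end{proof}

The first inequality below is well known~\cite{CSi}.

\begin{lemma}\label{lm:fix}
Let $1\neq x\in G$ fix exactly $f$ points and $\ell$ blocks.
\begin{enumerate}[\rm (a)]
\item $f\leq r+k-3$, and $f^2/v<(\beta+3)k/(k-1)$.
\item $\sqrt\ell\leq\sqrt r+f/(k-1)$.
\item If $x$ is an involution, then $\ell^2/b>(1-f/v)^2(1-1/k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A point moved by $x$ lies on at most one fixed block, and on exactly one if $x$ is an involution. That block has at most $k-2$ fixed points, and every other block on the point has at most one. With~\eqref{eq:par}, this gives (a).

Let $a_1,\dots,a_\ell$ be the numbers of fixed points on the fixed blocks. Then
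\[
\sum(k-a_i)\leq v-f,\qquad \sum a_i(a_i-1)=f(f-1),
\]
with equality in the first relation for involutions. In that case $\ell\geq(v-f)/k$, and (c) follows. If $f=0$, then $\ell\leq v/k<r$. Otherwise the Cauchy--Schwarz inequality gives $\sum(a_i-1)\leq f\sqrt\ell$, so $\ell(k-1)\leq r(k-1)+f\sqrt\ell$. This implies (b).
\end{proof}

\begin{lemma}\label{lm:key}
Let $1\neq x\in G_B$, and let $N\geq|x^G|/|x^G\cap G_B|$. Then
\begin{equation}\label{eq:key}
\sqrt{1-1/k}<\sqrt{N/r}+(1+1/\beta)\frac{\sqrt N}{k-1}.
\end{equation}
In particular, $v<\max\{2N^2/\beta,\,400\beta N\}$.
\end{lemma}

\begin{proof}
We have $\ell\geq b/N>r^2(1-1/k)/N$, while $\sqrt\ell<\sqrt r+(r+k)/(k-1)$ by Lemma~\ref{lm:fix}. This gives~\eqref{eq:key}. If $v\geq400\beta N$, then $k>20\sqrt N$, and the last term of~\eqref{eq:key} is less than $0.105$. Hence $\sqrt{N/r}>0.87$, and $v<r^2/\beta<2N^2/\beta$.
\end{proof}

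The next lemma adapts the treatment of significant primes in~\cite{CNP}.

\begin{lemma}\label{lm:div}
Let $T\trianglelefteq G$ be point-transitive with $s$ orbits on blocks. Write $|T_\alpha|/|T_B|=u/w$ in lowest terms, so that $\beta=su/w$.
\begin{enumerate}[\rm (a)]
\item If $X\leq T_\alpha$ fixes a second point, for example if $N_T(X)\not\leq T_\alpha$, then $X$ fixes a block and $u$ divides $|T_\alpha:X|$. In particular, $u\mid v-1$.
\item If a prime $t$ divides $u$, then $T_\alpha\geq N_T(R)$ for some Sylow $t$-subgroup $R$ of $T$.
\item If $u$ is even, then $v\equiv1\pmod4$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), $X$ fixes the block joining the two points, so $|X|$ divides $|T_\alpha|w/u$. Thus $u$ divides $|T_\alpha:X|$. In particular it divides every non-trivial subdegree, and hence their sum $v-1$. In (b), $t\nmid v$, so we may take $R\leq T_\alpha$ and apply (a). Part (c) follows from $w(v-1)=suk(k-1)$.
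\end{proof}

We need three classification results.

\begin{theorem}\label{th:known}
Suppose that $G$ is point-primitive and almost simple, with socle $T$.
\begin{enumerate}[\rm (a)]
\item {\rm\cite{Kan}} If $\D$ is a projective plane, then $T=\PSL_3(q)$.
\item {\rm\cite{Kl,Saxl}} Let $G$ be flag-transitive. If $T$ is exceptional, then $T={}^2G_2(q)$. If $T=\PSL_3^\eps(q)$ with $q$ odd, then $v=q^2+q+1$ or $q^3+1$.
\item {\rm\cite{LLG}} If $T={}^2G_2(q)$, then $\D$ is the Ree unital.
\end{enumerate}
\end{theorem}

Recall that a flag-transitive group is always point-primitive.

Finally we record our sources for maximal subgroups. They are listed in~\cite{BHR} for ${}^2B_2$, $G_2$ and ${}^3D_4$, in~\cite{Malle,Cr1} for ${}^2F_4$, and in~\cite{Cr1} for $F_4$ and $E_6^\eps$. For $E_7$ and $E_8$ they are listed in~\cite[Theorem~8]{LS03}, with~\cite{LSS,CST}, apart from certain almost simple groups. In odd characteristic $p$, the socle of such a group either appears in~\cite[Tables~10.1--10.4]{LS99}, or by~\cite{LS03,Cr2} is $\PSL_3^\pm(3)$ or $\PSL_2(p^a)$ with $p^a\leq2624$. The maximal subgroups $H$ with $|H|^3\geq|G|$ are listed in~\cite[Theorem~1.2]{ABD}, which is reproduced in~\cite[Table~1]{LLY}.

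\section{Proof of Theorem~\ref{th:main}}

In view of Theorem~\ref{th:known}, we must refute the following.

\begin{hypothesis}\label{hy}
The group $G$ is block-transitive and point-primitive, but not flag-transitive, on a non-trivial $2$-$(v,k,1)$ design with $\beta>1$. Its socle $T\neq{}^2G_2(q)$ is an exceptional group over the field of order $q=p^e$.
\end{hypothesis}

Let $s,u,w$ be as in Lemma~\ref{lm:div}. By Lemma~\ref{lm:flag}, $T_\alpha$ meets every class of involutions of $T$. If $T_\alpha$ is not parabolic, then $p\mid v$, so every $p$-subgroup of $T_\alpha$ fixes a block. We call $T_\alpha$ a \emph{subfield subgroup} if it has the same type as $T$ over a field of order $q_0$, where $q=q_0^j$ with $j$ prime. We include ${}^2E_6(q^{1/2})<E_6(q)$ here.

\begin{lemma}\label{lm:s}
Let $T\neq{}^2F_4(2)'$ have Lie rank at least $2$. Then $s=1$ and $u>1$, unless $T_\alpha$ is a subfield subgroup with $j$ odd.
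\end{lemma}

\begin{proof}
If $s>1$, some $g\in G$ fixes no $T$-orbit on blocks. Then $g$ fixes no non-diagonal orbital of $T$. By~\cite[Theorem~1.5]{GMS}, in Lie rank at least $2$ this forces $T_\alpha$ to be the centralizer of a field automorphism of odd prime order. If $s=1$, then $u\geq\beta>1$.
\end{proof}

\subsection{Counting methods}

For $1\neq x\in T$ and $X\leq T$, put
\[
n=|x^T|,\qquad m(X)=|x^T\cap X|,\qquad \gamma=|T|/n^2,\qquad
\theta=\gamma\,m(T_\alpha)^2/|T_\alpha| .
\]
Since $f/v=m(T_\alpha)/n$, we have $\theta=f^2/v$. Lemma~\ref{lm:fix}(a) gives
\begin{equation}\label{eq:A}
\theta<\frac{k}{k-1}(su+3)\leq\frac32(su+3).
\end{equation}
If $x^T$ is the only class of involutions of $T$, then Lemma~\ref{lm:fix}(c) gives
\begin{equation}\label{eq:B}
s\gamma\,m(T_B)^2/|T_B|>(1-f/v)^2(1-1/k).
\end{equation}
If $s=1$ and $x$ fixes a block, then Lemma~\ref{lm:key} for $T$, with $\beta\leq|T_\alpha|$, gives
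\begin{equation}\label{eq:C}
|T_\alpha|>\min\bigl\{\gamma\,m(T_B)^2/2,\ |C_T(x)|^{1/2}/20\bigr\}.
\end{equation}
Unless explained, the numerical estimates below come from substituting the standard orders of the groups and their centralizers.

\begin{lemma}\label{lm:small}
$T\neq{}^2F_4(2)'$. Moreover, $T_\alpha$ is not ${}^2G_2(3)$ or $\PSL_2(13)$ in $G_2(3)$, and is not $\mathrm J_2$, $G_2(2)$ or $\PSL_2(13)$ in $G_2(4)$.
\end{lemma}

\begin{proof}
For ${}^2F_4(2)'$ the possible values of $v-1$ are
\[
3\cdot13\cdot41,\quad 2\cdot877,\quad 7^2\cdot47,\quad 2^2\cdot17\cdot43,\quad 12479,\quad 5^2\cdot599,\quad 3\cdot27733,\quad 13\cdot37\cdot479.
\]
In the other five cases they are $7\cdot401$, $13^2\cdot23$, $5\cdot83$, $3^2\cdot2311$ and $13\cdot37\cdot479$. Lemma~\ref{lm:div}, applied to $G$ itself, gives $k(k-1)=w'(v-1)/u'$ with $w'<u'$ and $u'\mid\gcd(|G_\alpha|,v-1)$. There is no solution in any of these cases.
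\end{proof}

When $T$ has Lie rank at least $4$, define $h$ (the dual Coxeter number) and $D$ by
\[
(h,D)=(9,20),\ (12,34),\ (18,65),\ (30,132)\quad\text{for }F_4,\ E_6^\eps,\ E_7,\ E_8 .
\]
A long root element then has
\begin{equation}\label{eq:root}
0.94\,q^{2h-2}<n<1.22\,q^{2h-2},\qquad \gamma>q^D/4,\qquad 9n^3<|T|,\qquad n\geq69615 .
\end{equation}
For a long root element of $G_2(q)$, ${}^3D_4(q)$ or ${}^2F_4(q)$ (in the last case, a $2$-central involution), $\gamma$ equals respectively
\begin{equation}\label{eq:root2}
\frac{q^6}{q^4+q^2+1},\qquad \frac{q^{12}}{q^4-q^2+1},\qquad
\frac{q^{12}}{(q+1)(q^3+1)(q^4-q^2+1)} .
\end{equation}

\subsection{Parabolic and subfield subgroups}

\begin{lemma}\label{lm:par}
$T_\alpha$ is not parabolic.
\end{lemma}

\begin{proof}
In Lie rank at most $2$, the group $G$ would be $2$-transitive, or distance-transitive on the points, lines or flags of a generalized polygon. It would thus be generously transitive. The same holds for the rank $3$ actions of $E_6(q)$.

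In the other cases let $Q$, of order $q^\Delta$, be the unipotent radical of $T_\alpha$. Among the simple factors of the Levi subgroup containing long root elements, choose $Y$ with the largest dual Coxeter number $h_Y$. Let $x\in Y$ be a root element for a long root $a$. There are $2h-4$ roots $c$ with $\langle c,a^\vee\rangle=-1$, and $2h_Y-4$ of them belong to the Levi subgroup. The map $c\mapsto-c-a$ shows that half of the others belong to $Q$. So $|Q:C_Q(x)|=q^{h-h_Y}$. Also $Y$ has more than $0.66\,q^{2h_Y-2}$ long root elements, and $v>q^\Delta$. Hence
\[
\theta=v\,(m(T_\alpha)/n)^2>q^E/4,\qquad\text{where } E=\Delta-2(h-h_Y).
\]
From the Dynkin diagrams, $E\geq5$ for $F_4$ and $E\geq9$ in the other cases.

If $T_\alpha$ is conjugate to its opposite, then $q^\Delta$ is a subdegree. The subdegree belonging to a simple reflection has $p$-part $q$, or possibly $q^2$ in ${}^2E_6(q)$. So $u\leq q$, or $u\leq q^2$ in ${}^2E_6(q)$, and~\eqref{eq:A} fails. Otherwise $T=E_6(q)$, the Levi subgroup has type $A_1A_4$, and $E=11$. The subdegree belonging to the simple reflection is $q(q+1)(q^2+1)(q^5-1)/(q-1)$, and $(q+1)(q^2+1)$ divides $v$. So $u<2q^5$, and~\eqref{eq:A} fails again.
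\end{proof}

\begin{lemma}\label{lm:sub}
If $T\neq{}^2B_2(q)$, then $T_\alpha$ is not a subfield subgroup.
\end{lemma}

\begin{proof}
Let $x\in T_\alpha$ be a long root element, with $n_0$ conjugates in $T_\alpha$. The root subgroup of $T$ containing $x$ centralizes $C_{T_\alpha}(x)$, so $u\mid n_0$. We have $s\leq|\mathrm{Out}(T)|$, and $s=1$ if $j=2$. We show that~\eqref{eq:A} fails.

In Lie rank at least $4$, \eqref{eq:root} gives $\theta>(q/q_0)^D/5$ and $u<1.22\,q_0^{2h-2}$, which suffices.

For ${}^3D_4(q)$ we have $\theta>0.8(q/q_0)^8$ and $n_0=(q_0^6-1)(q_0^4-q_0^2+1)$. This suffices if $j\geq5$. Otherwise $j=2$. Then $q_0^4-q_0^2+1$ divides $v$, so $u\mid q_0^6-1$, which suffices.

For ${}^2F_4(q)$ we have $\theta>(q/q_0)^4$ and $n_0=(q_0^2-1)(q_0^3+1)(q_0^6+1)$. This suffices if $j\geq5$. If $j=3$, then $q_0^2-q_0+1$ and $q_0^4-q_0^2+1$ divide $v$. So $u\mid(q_0+1)(q_0^4-1)$, which suffices.

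For $G_2(q)$ we have $q\neq4$ by Lemma~\ref{lm:small}. Each torus of $T_\alpha$ of order $(q_0\pm1)^2$ or $q_0^2\pm q_0+1$ then lies in a larger torus of $T$. So $u$ divides the $p'$-parts of the four indices, whence $u\mid12_{p'}$. Thus $su\leq3e$, $8e$ or $12e$ according as $p=2$, $p=3$ or $p\geq5$, and $su\leq3$ if $j=2$, when $v$ is even. But $\theta>(q/q_0)^2$ by~\eqref{eq:root2}, and $\theta>20$ if $q=8$.
\end{proof}

Consequently $s=1$ and $u>1$ from now on, except for the Suzuki groups. We let $t$ denote a prime divisor of $u$, and $R$ a Sylow subgroup as in Lemma~\ref{lm:div}(b).

\subsection{Groups of small rank}

In this subsection $i$ is the number of involutions of $T_B$, and $\rho=i/|T_B|$. Recall that $\rho<3/4$ unless $T_B$ is an elementary abelian $2$-group.

\begin{lemma}\label{lm:Sz}
$T\neq{}^2B_2(q)$.
\end{lemma}

\begin{proof}
Otherwise $v$ is even, so $k$ is even and $k\geq4$. An involution $z\in T_\alpha$ has $\gamma<1/(q-1)$ and $f/v\leq1/35$. Thus~\eqref{eq:B} gives
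\begin{equation}\label{eq:Sz}
si^2>0.7(q-1)|T_B| ,\qquad\text{where } s\leq e.
\end{equation}
Let $Z$ be the centre of the Sylow $2$-subgroup containing $z$. For $z'\in Z\setminus T_\alpha$, the four-group $\langle z,z'\rangle$ fixes the block joining $\alpha$ and $\alpha^{z'}$. So $T_B$ lies in a Borel subgroup, or is ${}^2B_2(q_1)$ with $q\geq q_1^3$. In the latter case $i^2/|T_B|<q_1$, against~\eqref{eq:Sz}. Hence $|T_B|$ is coprime to $q^2+1$, and the involutions of $T_B$ generate a group of order $2^a=i+1$.

If $T_\alpha={}^2B_2(q_0)$, then its cyclic subgroup of order $q_0+\sqrt{2q_0}+1$ fixes a block by Lemma~\ref{lm:div}(a), which is impossible. So $T_\alpha$ is a torus normalizer, with cyclic Sylow $2$-subgroups. Choose $y\in T$ with $y^2=z$. Either $y$ interchanges $\alpha$ and $\alpha^y$, or it fixes $\alpha$ and $\alpha^{z'}$. Therefore $T_B$ has an element of order $4$, and~\eqref{eq:Sz} yields
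\[
s(2^a-1)>1.4(q-1).
\]

The group $Z/\langle z\rangle$ is regular on $\alpha^Z$. The blocks joining $\alpha$ to the other points of $\alpha^Z$ partition this group into subgroups of order $2^{a-1}$. So $a-1$ divides $e-1$. If $a=e$, there is only one such block. It is fixed by $C_{G_\alpha}(z)$, and $G=TC_{G_\alpha}(z)$, so $s=1$. Otherwise $a\leq(e+1)/2$. In both cases the last display is false.
\end{proof}

\begin{lemma}\label{lm:G2a}
If $T=G_2(q)$, then $p=3$, $q\geq9$ and $T_\alpha=(q^2+\eps q+1).6$.
\end{lemma}

\begin{proof}
If $T_\alpha=\SL_3^\eps(q).2$, then the points form an orbit of hyperplanes in the $7$-dimensional orthogonal space. The orbitals of the orthogonal group are self-paired. The group $T_\alpha$ is transitive on the non-zero vectors of each norm in the hyperplane $\alpha$, with one exception: for $\eps=+$ the singular vectors form two orbits, of different lengths $2(q^3-1)$ and $(q^2-1)(q^3-1)$. So the orbitals of $T$ are self-paired too, contrary to Lemma~\ref{lm:flag}.

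If $t\geq5$, then $N_T(R)$ is $(q\pm1)^2.\mathrm D_{12}$ or $(q^2\pm q+1).6$. Suppose that $T_\alpha$ is one of
\[
\mathrm{SO}_4^+(q),\quad 2^3{\cdot}\SL_3(2),\quad \PGL_2(q),\quad {}^2G_2(q),\quad \PSL_2(8),\quad \PSL_2(13),\quad \mathrm J_1,\quad G_2(2),
\]
where the first group means $\SL_2(q)^2$ for $q$ even. Outside Lemma~\ref{lm:small}, none of these contains such a normalizer, and $v\not\equiv1\pmod4$. So $t=3$. This forces $T_\alpha=G_2(2)$, with $q=p\geq5$ and $|R|=27$. Let $q\equiv\eps\pmod3$. A subgroup of order $9$ in $R$ lies in a torus $(q-\eps)^2\not\leq T_\alpha$, so $u=3$ and $k>400$. For $1\neq x\in Z(R)$ we have $C_T(x)=\SL_3^\eps(q)$ and $|C_{T_\alpha}(x)|=216$. Hence
\[
\theta\geq\frac7{27}\,(q^2-1)\,\frac{q^3-\eps}{q^3+\eps}>6.3,
\]
contrary to~\eqref{eq:A}.

It remains to exclude $T_\alpha=(q-\eps)^2.\mathrm D_{12}$, where $p=3$ and $q\geq9$. Let $A$ and $A'$ be commuting long and short root subgroups $\SL_2(q)$. Their Sylow $t$-subgroups fix points and have insoluble centralizers, so both are conjugate into $T_B$. If $t\geq5$, any conjugates of these two groups inside $R$ generate $R$, because a long and a short coroot span a sublattice of index at most $2$. This contradicts $t\mid u$.

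So $u$ is a power of $2$, and we may suppose that $R\leq(A\circ A').2$. Distinct conjugates of $A$ meeting $R$ in Sylow subgroups commute~\cite{Asch}, which cannot happen in $G_2(q)$. So $R\cap A$ is the only conjugate of itself in $R$. By the graph automorphism, the same holds for $R\cap A'$. These two groups generate a subgroup of index $2$ in $R$, so $\beta=u=2$. Now $2k(k-1)=v-1\equiv-1\pmod3$, which is impossible.
\end{proof}

\begin{lemma}\label{lm:G2b}
$T\neq G_2(q)$.
\end{lemma}

\begin{proof}
In the case left by Lemma~\ref{lm:G2a}, $G$ interchanges long and short root elements. So does $G_B$, since $G=TG_B$. For an involution, $\gamma<1/(q^2+3)$, and the right side of~\eqref{eq:B} exceeds $0.999$ because $k^2>v/|T_\alpha|$. As $|T_B|<6(q^2+q+1)$, we obtain
\begin{equation}\label{eq:G2}
i\rho>83,\qquad\rho>0.39 .
\end{equation}
A group with $\rho>4/15$ is soluble~\cite{Pot}. The group $T_B$ has an element of order $3$, since $T_\alpha$ does. It also has one of order $4$, since a square root of an involution of $T_\alpha$ has an orbit of length $2$.

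If $O_3(T_B)\neq1$, then $T_B$ lies in a $G_B$-invariant parabolic subgroup, by the Borel--Tits theorem. This must be a Borel subgroup. So $T_B/O_3(T_B)$ is abelian of rank at most $2$ and has an element of order $4$. This gives $\rho\leq3/8$, a contradiction. Thus $O_3(T_B)=1$. Let $M\leq T_B$ be a minimal normal subgroup of $G_B$.

If $|M|=8$, then $T_B\leq2^3{\cdot}\SL_3(2)$, so $i\leq91$ and $\rho<3/4$. If $|M|=2$, then $T_B/M\leq\PGL_2(q)^2$. The two projections are isomorphic, soluble and of order divisible by $3$. Since $O_3(T_B)=1$, they are $\mathrm A_4$ or $\mathrm S_4$. So $i\leq1+2\cdot9^2$ and $\rho\leq5/12$. Both cases contradict~\eqref{eq:G2}.

Otherwise $M$ is a four-group or has order coprime to $6$. Then $T_B$ normalizes a maximal torus $S$, because $G_B$ normalizes no Levi subgroup $\GL_2^\pm(q)$. Put $A=T_B\cap S$. The group $T_B/A\leq\mathrm D_{12}$ has order divisible by $3$. A coset of $A$ contains at most $|A|$ involutions if it acts as $-1$, at most $|A|^{1/2}$ if it acts as a reflection, and at most $3$ if it is $A$ itself. Since $|T_B|>110$, this gives $\rho<0.39$.
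\end{proof}

\begin{lemma}\label{lm:3D4}
$T\neq{}^3D_4(q)$.
\end{lemma}

\begin{proof}
Put $\Phi=q^2+\eps q+1$. If $T_\alpha$ has type $G_2(q)$, $\PGL_3^\eps(q)$ or $A_1(q^3)A_1(q)$, then $q(q^8+q^4+1)$ divides $v$ and $v\not\equiv1\pmod4$. So $t\geq5$ and $t\mid q\pm1$. But then $N_T(R)=((q\pm1)\times(q^3\pm1)).\mathrm D_{12}$ does not lie in $T_\alpha$.

If $T_\alpha$ has type $\Phi\circ\SL_3^\eps(q)$, then Lemma~\ref{lm:div}(a) for the torus $\Phi^2$ gives $u\mid(2(q^2-1)(q-\eps))_{p'}$. A long root element has $\theta\geq\gamma(q+\eps)/(2q^3)$, so~\eqref{eq:A} fails by~\eqref{eq:root2}.

Thus $T_\alpha$ is $(q^4-q^2+1).4$ or $\Phi^2.\SL_2(3)$. These groups have one class of involutions, so $q$ is odd.

In the first case an involution has $\gamma|T_\alpha|=4(1-q^{-2})^2$, and $k>q^{10}/5$. As $|T_B|<|T_\alpha|$, \eqref{eq:B} gives
\[
\rho>\tfrac12(1+q^{-2}),\qquad \rho^2|T_B|>q^4 .
\]
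In particular $|T_B|>q^4>|T|_2$, so $T_B$ is not a $2$-group and $|T_B|>16q^4/9$. By Wall~\cite{Wall}, a group with $\rho>1/2$ is a $2$-group or is generalized dihedral. Since $T$ has $2$-rank $3$, it follows that $\rho\leq1/2+3/|T_B|$, a contradiction.

In the second case $6\mid v$. So $t\geq5$ divides $\Phi$, and $R$ is homocyclic of order $\Phi_t^2$. Let $Y<R$ be cyclic of order $\Phi_t$, with $N=N_T(Y)$ of type $\Phi\circ\SL_3^\eps(q)$. Any two of the four conjugates of $Y$ in $R$ generate $R$. Now $Y$ fixes a block and $R$ does not, so a Sylow $t$-subgroup of $T_B$ contains exactly one conjugate of $Y$. Hence $N$ is transitive on the blocks fixed by $Y$. It is also transitive on the set $F$ of points fixed by $Y$, where $|F|=|\SL_3^\eps(q)|/(3\Phi)$.

As $|N|>|T_\alpha|>|T_B|$, the set $F$ does not lie in a block. Nor do the fixed blocks meet $F$ in pairs, for then $N$ would be $2$-transitive on $F$, whereas its point stabilizer induces a group of order at most $6\Phi<|F|-1$. So $F$ carries a non-trivial block-transitive design. The stabilizer of a point of $F$ in $\SL_3^\eps(q)$ has odd order $3\Phi$. By Lemma~\ref{lm:flag} this design is flag-transitive, contrary to Theorem~\ref{th:known}(b).
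\end{proof}

\begin{lemma}\label{lm:2F4}
$T\neq{}^2F_4(q)$.
\end{lemma}

\begin{proof}
Here $q\geq8$. The normalizers of the cyclic maximal tori have one class of involutions, while $T$ has two. The subgroups ${}^2B_2(q)\wr2$ and $\PGL_2(13)$ contain no Sylow normalizer of $T$. The remaining candidates are shown below, with $a=q\pm\sqrt{2q}+1$.
\[
\begin{array}{llll}
\toprule
T_\alpha& m(T_\alpha)\geq&\theta>&u\leq\\
\midrule
(q+1)^2{:}\GL_2(3)&9(q+1)&q^4&3(q+1)^2\\
a^2{:}[96]&5a&q^4/5&a^2\\
\SU_3(q){:}2,\ \mathrm{PGU}_3(q){:}2&(q-1)(q^3+1)&q^4/3&q^2-q+1\\
\mathrm{Sp}_4(q){:}2&2(q^4-1)&1.8q^2&(q-1)^2\\
\bottomrule
\end{array}
\]
We take $x$ to be a $2$-central involution, so $\gamma>0.9q^4$. The second column is a lower bound for every class of involutions of $T_\alpha$. The last column uses $\gcd(u,v)=1$ and, in the last two rows, Lemma~\ref{lm:div}(a) for the torus $(q+1)^2$. Every row contradicts~\eqref{eq:A}.
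\end{proof}

\subsection{Groups of large rank}

Now $T$ is $F_4(q)$, $E_6^\eps(q)$, $E_7(q)$ or $E_8(q)$. We first exclude $T_\alpha={}^3D_4(2).3$ in $F_4(3)$. Here $u\mid49$ and $v>9\cdot10^{15}$, while $T$ has a class of fewer than $4.4\cdot10^7$ involutions. This contradicts Lemma~\ref{lm:key}.

\begin{lemma}\label{lm:large}
If $T_\alpha$ contains a long root element, then $|T_\alpha|^3\geq|T|$.
\end{lemma}

\begin{proof}
Put $M=|T|^{1/3}$, so $M>2.08n$ by~\eqref{eq:root}. Suppose that $|T_\alpha|<M$. The root element fixes two points, so $\beta\leq u<M/2$. Since $v>M^2$, \eqref{eq:par} gives $k^2>4.16n$ and $\sqrt{n/r}<0.7\beta^{-1/4}$. In particular $k>500$. Apply~\eqref{eq:key} to $T$, with $N=n$. If $\beta\geq16$, its right side is less than $0.35+0.53$. If $\beta<16$, then $k>n/2$ and the right side is less than $0.7+0.02$. But the left side exceeds $0.99$.
\end{proof}

\begin{table}[ht]
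\centering
\caption{Large subgroups in the proof of Lemma~\ref{lm:noroot}. Here $T_j$ is a torus of rank $j$.}\label{tb}
\medskip
$\begin{array}{lllll}
\toprule
T&\text{type of }T_\alpha&X&u\leq&\theta>\\
\midrule
F_4(q)&B_4&D_4&2q^4&q^8/2\\
&D_4.\mathrm S_3&A_3&6_{p'}(q^3+1)(q^4-1)&q^{12}/6\\
&{}^3D_4.3&A_2^+\text{ and }A_2^-&(q^8+q^4+1)_{3'}&q^{12}/6\\
&A_1C_3\ (q\text{ odd})&A_1^2C_2&4q^4&q^8/2\\
&C_2^2.2\ (q\text{ even})&A_1^4&2q^4&q^8\\
&C_2(q^2).2\ (q\text{ even})&1&q^{12}&q^{16}/4\\
&A_1G_2&1&q^{10}&q^{15}/2\\
\midrule
E_6^\eps(q)&F_4\ (q\geq3)&{}^3D_4&q^{12}&q^{14}/4\\
&C_4\ (q\text{ odd})&1&q^{12}/30&q^{14}/5\\
&D_5^\eps T_1&D_4&2q^{10}&q^{16}/4\\
&A_1A_5^\eps&A_1^2A_3^\eps&4q^9&q^{16}/4\\
&D_4T_2.\mathrm S_3&A_3&16q^9&q^{24}/8\\
&{}^3D_4T_2.3&A_2&8q^{13}&q^{24}/14\\
\midrule
E_7(q)&E_6^\eps T_1.2&D_5^\eps&4q^{18}&q^{30}/6\\
&A_1D_6&A_1^3D_4&8q^{16}&q^{32}/2\\
&A_7^\eps.2&A_3^\eps A_3^\eps&16q^{17}&q^{30}/8\\
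&A_1F_4&1&q^{30}&q^{42}/4\\
\midrule
E_8(q)&A_1E_7&A_1^2D_6&4q^{32}&q^{64}/2\\
&D_8&D_4^2&8q^{32}&q^{64}/2\\
&A_2^\eps E_6^\eps.2&1&4q^{47}&q^{90}/4\\
\bottomrule
\end{array}$
\end{table}

\begin{lemma}\label{lm:noroot}
$T_\alpha$ contains no long root element. In particular, $q$ is odd.
\end{lemma}

\begin{proof}
Otherwise $T_\alpha$ is on the list of~\cite{ABD}, by Lemma~\ref{lm:large}. We discard the entries which are not maximal by~\cite{Cr1}. The group ${}^2F_4(q)$ has two classes of involutions, while $F_4(q)$ has four. Up to automorphisms of $T$, the other infinite families are those in Table~\ref{tb}.

In each row, $X$ is a natural subgroup of $T_\alpha$ with $N_T(X)\not\leq T_\alpha$. Indeed, if $X$ has factors $A_1$, then $N_T(X)$ induces a permutation of them which $T_\alpha$ does not. If $X$ is $D_4$ or $D_4^2$, then $N_T(X)$ induces triality. In the other rows $C_T(X)\not\leq T_\alpha$. The fourth column bounds the largest divisor of $|T_\alpha:X|$ coprime to $v$. The last column comes from counting the long root elements in the simple factors of $T_\alpha$; for $C_2(q^2).2$ we use instead that every class of involutions has size at least $q^8-1$. For example, in the first row
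\[
|T_\alpha:X|=q^4(q^4+1),\qquad m(T_\alpha)\geq(q^8-1)(q^4+q^2+1),\qquad \gamma>0.65\,q^{20}.
\]
Every row contradicts~\eqref{eq:A}.

The remaining candidates have $q=2$. For these we use $u\mid\gcd(|T_\alpha|,v-1)$ and the smallest class of involutions of $T_\alpha$.
\[
\begin{array}{llllll}
\toprule
T&F_4(2)&E_6^\eps(2)&{}^2E_6(2)&{}^2E_6(2)&E_7(2)\\
T_\alpha&\PSL_4(3).2&F_4(2)&\Omega_7(3)&\mathrm{Fi}_{22}&\mathrm{Fi}_{22}\\
\midrule
m(T_\alpha)\geq&117&69615&351&3510&3510\\
u\leq&3&1547&39&3&10^9\\
\theta>&700&7000&10^5&900&10^{12}\\
\bottomrule
\end{array}
\]
Again~\eqref{eq:A} fails. Finally, for $q$ even a long root element is an involution, and so would fix a point.
\end{proof}

\noindent\textit{Proof of Theorem~\ref{th:main}.}
Assume Hypothesis~\ref{hy}. By the preceding lemmas, $T$ has Lie rank at least $4$, $q$ is odd, $s=1$, and $T_\alpha$ contains no long root element. Let $x$ be an involution whose centralizer has type $B_4$, $D_5^\eps T_1$, $E_6^\pm T_1$ or $A_1E_7$, for $T$ of type $F_4$, $E_6^\eps$, $E_7$ or $E_8$ respectively. By~\eqref{eq:C}, $|T_\alpha|$ exceeds
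\[
q^{18}/22,\qquad q^{14}/9,\qquad q^{25}/2,\qquad q^{24}/3
\]
in the four cases. Compare these bounds with the lists of maximal subgroups cited in Section~2. Nothing remains for $F_4(q)$, and only the following cases remain for the other groups.

\begin{enumerate}[\rm (i)]
\item $T=E_6^\eps(q)$, and $T_\alpha$ has type $G_2(q)$, $A_2^\eps(q^3).3$ or $(q^2+\eps q+1)^3.3^{1+2}.\SL_2(3)$. These groups have one class of involutions, while $T$ has two.

\item $T$ is ${}^2E_6(3)$, ${}^2E_6(5)$ or $E_8(3)$, and $T_\alpha$ normalizes a torus of type $(q+1)^6$ or $(q+1)^8$. The kernel of a root on this torus centralizes a root subgroup, so it fixes a block. It contains $15$ conjugates of $x$ in ${}^2E_6(q)$, and at least $63$ in $E_8(3)$. With this bound on $m(T_B)$, \eqref{eq:C} fails.

\item $T=E_7(q)$, and $T_\alpha$ has type $(2^2\times D_4(q)).\mathrm S_3$ or ${}^3D_4(q).3$. Every prime divisor of $q(q^6-1)$ divides $v$, so $t$ divides $q^2+1$ or $q^4-q^2+1$. Then $C_T(R)$ contains a subgroup of type $A_1(q)^3$ or $A_1(q^3)$, and $C_{T_\alpha}(R)$ does not.

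\item $T=E_8(q)$, and $T_\alpha$ has type $A_4^-(q^2)$, $D_4(q^2)$, ${}^3D_4(q^2)$, $A_2^-(q^2)^2$ or $A_1(q)G_2(q^2)$. A long root element of a factor defined over $\mathbb F_{q^2}$ lies in the class $2A_1$ of $T$, which has size less than $1.1q^{92}$. It fixes a block, so~\eqref{eq:C} gives $|T_\alpha|>q^{64}/3$. But $|T_\alpha|<12q^{56}$.

\item $T=E_8(q)$ and $T_\alpha=\mathrm{PSU}_3(q^4).8$. Every class of involutions of $T_\alpha$ has size greater than $0.98q^{16}$, so $\theta>q^{24}/12$ for $x$. As $u\mid(q^4+1)(q^{12}+1)$, \eqref{eq:A} fails.

\item $T=E_8(q)$, $p=3$ and $T_\alpha=F_4(q)$. Every prime divisor of $|T_\alpha|$ divides $v$, so $u=1$.

\item $T=E_6^\eps(3)$ and $T_\alpha$ has socle ${}^2F_4(2)'$; or $T=E_8(3)$ and $T_\alpha$ is $2^{5+10}.\SL_5(2)$ or $\mathrm{Th}$. In the first case $t=5$, and $R$ is self-centralizing in $T_\alpha$ but not in $T$. In the second $t$ is $19$ or $31$, and $|C_T(R)|$ is divisible by $37$ or $271$, while $|T_\alpha|$ is not.
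\end{enumerate}

So Hypothesis~\ref{hy} cannot hold. By Theorem~\ref{th:known}, $T={}^2G_2(q)$ and $\D$ is the Ree unital.\hfill$\square$

\end{document}
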